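# Half-links: a short probabilistic proof of Ueltschi's theorem on macroscopic loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueltschi proved lower bounds on long-range order in the random loop model with crosses and bars, for integer loop weight $n\ge2$ and cross rate $u\le\frac12$. We give a short proof with the same hypotheses and constants, using only Poisson processes and conditional independence. After cutting each link into two halves, we read the infrared bound off the second moment of one observable. No quantum spin system, external field or Gaussian domination is needed.

## 1. The theorem

Fix integers $d\ge1$ and $n\ge2$, an even integer $L\ge4$, and reals $\beta>0$ and $u\in[0,\frac12]$. Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ and $N=L^d$. Over each vertex draw a vertical time line, a copy of the circle $\mathbb R/\beta\mathbb Z$.

On each nearest-neighbour edge put independent Poisson processes of *crosses* (rate $u$) and *bars* (rate $1-u$). Call both *links*, and let $\rho$ be their law. A link on the edge $xy$ at time $t$ cuts the lines of $x$ and $y$ at that time and reconnects the four ends by two strands:

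- a bar joins the two lower ends, and joins the two upper ends;
- a cross joins each lower end to the upper end of the other line.

A configuration $\omega$ thus produces a number $\ell(\omega)$ of closed loops. The random loop model is the probability measure
$$\mathbb P(d\omega)\propto n^{\ell(\omega)}\rho(d\omega).$$
In the notation of [U], $n=\theta=2S+1$. Let $\kappa(x,t)$ be the probability that $(0,0)$ and $(x,t)$ lie on the same loop, and put
$$m=\frac1N\sum_{x\in\Lambda}\kappa(x,0),\qquad p=\kappa(e_1,0).$$

Write $\boldsymbol\pi=(\pi,\dots,\pi)$ and
$$\gamma(k)=\frac1d\sum_{i=1}^d\cos k_i,\qquad \varepsilon(k)=2d\,(1-\gamma(k)),\qquad R(k)=\sqrt{\frac{\varepsilon(k+\boldsymbol\pi)}{\varepsilon(k)}}.$$
Let $J_d$ and $I_d$ be the averages of $R$ and $\gamma_+R$ over $[-\pi,\pi]^d$, where $\gamma_+=\max(\gamma,0)$. With $k$ ranging over the dual torus $\frac{2\pi}L\Lambda$, define
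$$J_{d,L}=\frac1N\Big(1+\sum_{k\ne0}R(k)\Big),\quad I_{d,L}=\frac1N\sum_{k\ne0}\gamma_+(k)R(k),\quad W_{d,L}=\frac1N\sum_{k\ne0}\frac1{\varepsilon(k)}.$$

**Theorem.** *Let $K=n\sqrt{(1-u)/2}$. Then*
$$m\ \ge\ \max\big\{1-KJ_{d,L}\sqrt p,\ \ p-KI_{d,L}\sqrt p\,\big\}-\frac n\beta W_{d,L}.\tag{1}$$
*Consequently, for $d\ge3$,*
$$\liminf_{\beta\to\infty}\ \liminf_{L\to\infty}\Big(m-\max\big\{1-KJ_d\sqrt p,\ \ p-KI_d\sqrt p\,\big\}\Big)\ \ge\ 0.\tag{2}$$

Statement (2) is the main theorem of [U] (Theorem 5.1), with both of its bounds. There it is written with iterated limits of $m$ and $p$, with the remark that the statement proved is the one with lower limits. The side $L$ is even there too, since the proof splits the torus into mirror halves.

## 2. Previous proofs and what is new

The model goes back to Tóth [To] for $u=1$ and to Aizenman and Nachtergaele [AN] for $u=0$. The method of infrared bounds is due to Fröhlich, Simon and Spencer [FSS]. Its quantum version, which covers $n=2$, is due to Dyson, Lieb and Simon [DLS] and was sharpened by Kennedy, Lieb and Shastry [KLS]. Björnberg and Ueltschi [BU] give a modern account, based on Gaussian domination and the Falk–Bruch inequality [FB].

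Ueltschi [U] proved the theorem for all integers $n\ge2$. His Section 6 contains a second argument that avoids the Falk–Bruch inequality, but it needs time-dependent external fields and gives worse constants. Betz, Klippel and Nauth [BKN] refined Ueltschi's method to obtain long loops for more values of $(n,u)$.

**The contribution here is the proof**, not a larger parameter range. It is self-contained and purely probabilistic, and it reaches the full constants. Its main ingredient, which to my knowledge is new, is the half-link model of Section 4 together with the observable $\Psi$.

| Step | In [U] | Here |
|---|---|---|
| Reflection positivity | Rearranged intensities, simplex-valued spins, external fields, time discretisation and auxiliary Gaussian integrals (Lemmas 2.1–2.3, Proposition 5.2) | Cut each link in half (Lemma 1) |
| Time-integrated bound | Gaussian domination and its second-order expansion (Propositions 5.3, 5.4) | The second moment of $\Psi$ (Lemma 2, Proposition 3) |
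| Passage to equal times | Quantum representation, the quoted Falk–Bruch inequality, double commutators and their translation back to loops (Theorems 3.2, 3.3, Lemmas 5.5, 5.6, 5.8) | Insert one link and use log-convexity (Lemmas 4, 5) |

Several ideas are borrowed, although everything used is proved below.

- The plan of combining an infrared bound with sum rules is from [FSS, DLS, KLS].
- Reflection positivity of loop models through colouring and conditional independence appears in [CPS]. Infrared bounds for discrete loop models were derived in path space, through chessboard estimates, in [Ta, QT].
- The extremal argument in Lemma 2 is standard (see [Bi]). We apply it to a quadratic form instead of a partition function.
- Reflection in time is used in [Bj] and [U, Section 6]. The splitting rule in Lemma 4 also appears in [U].
- The conclusion of Lemma 5 is the weak form of the Falk–Bruch inequality. The exponential bound in its proof is of the kind used by Roepstorff [R].

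## 3. Colours

Give each loop an independent uniform *colour* among the $n$-th roots of unity. Let $\sigma_x(t)$ be the colour at $(x,t)$, taken right-continuous in $t$, and write
$$\sigma_x[t]=(\sigma_x(t-),\sigma_x(t)).$$
There are $n^{\ell(\omega)}$ colourings compatible with $\omega$, and they are described by local rules. The path $\sigma_x$ may jump only at links incident to $x$. At a link $(xy,t)$ with $\sigma_x[t]=(a,b)$, we need $\sigma_y[t]=(a,b)$ for a bar and $\sigma_y[t]=(b,a)$ for a cross.

By a *weight* we mean an unnormalised density with respect to Lebesgue measure on finite sets of times and counting measure on all remaining data. The weight of a Poisson configuration is the product of the rates of its points. So a compatible pair $(\omega,\sigma)$ has weight
$$u^{\#\text{crosses}}(1-u)^{\#\text{bars}}.\tag{3}$$

Colours have mean zero and modulus one, so $\mathbb E[\sigma_x(s)\overline{\sigma_y(t)}]=\kappa(x-y,s-t)$. Define
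$$S_k(t)=\frac1{\sqrt N}\sum_xe^{ik\cdot x}\sigma_x(t),\qquad g_k(t)=\sum_xe^{ik\cdot x}\kappa(x,t),\qquad \chi_k=\int_0^\beta g_k(t)\,dt.$$
Then
$$\mathbb E\big[S_k(s)\overline{S_k(t)}\big]=g_k(s-t).\tag{4}$$
The symmetries $x\mapsto-x$ and $t\mapsto-t$ show that $g_k$ is real and that $g_k(t)=g_k(\beta-t)$.

## 4. Reflection in space

Since $u\le\frac12$, we can choose $q\in[0,\frac12]$ with
$$u=2q(1-q),\qquad 1-u=q^2+(1-q)^2.$$
Think of a link as two halves, each twisted with probability $q$. It is a cross when exactly one half is twisted. We enlarge the model by allowing a third kind of half.

**The half-link model.** A configuration consists of colour paths $(\sigma_x)_{x\in\Lambda}$ and finitely many *points* $(xy,t)$. The path $\sigma_x$ may jump only at points incident to $x$. Each point carries a *label* $(a,b)$, thought of as the colours of the lower and upper strand at the midpoint of the edge. It also carries a *type* at each endpoint $z\in\{x,y\}$:

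| Type at $z$ | Factor | Requirement |
|---|---|---|
| straight | $1-q$ | $\sigma_z[t]=(a,b)$ |
| twisted | $q$ | $\sigma_z[t]=(b,a)$ |
| cap | $1$ | $a=b$, and $\sigma_z$ does not jump at $t$ |

The weight of a configuration is the product of all these factors if all requirements hold, and zero otherwise. A cap with label $(a,a)$ has *colour* $a$.

A *reflection* is a map $\vartheta$ of $\Lambda$ that replaces one coordinate $x_i$ by $2j+1-x_i$, for some integer $j$. It exchanges the half
$$\Lambda_+=\{x: x_i\in\{j+1,\dots,j+L/2\}\}$$
with its complement $\Lambda_-$. The edges between the halves are called *cut*, and they all have the form $\{x,\vartheta x\}$. Every edge is cut by some reflection.

**Lemma 1.** *The half-link model has finite total weight. After normalisation:*

*(a) The colouring $\sigma$ has the same law as in Section 3.*

*(b) Given $\sigma$, the points with a cap form independent Poisson processes. For each ordered pair of neighbours $(x,y)$, points on $xy$ with a cap at $x$ only have rate $1$ and colour $\sigma_y(t)$. On each edge, points with two caps have rate $1$ for each of the $n$ colours.*

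*(c) Fix a reflection. Let $\mathcal F$ record the edges, times and labels, but not the types, of the points on cut edges. Given $\mathcal F$, the configurations in the two halves are independent, and their laws are mirror images.*

*Proof.* A cap forces $a=b$, so neither path jumps at a point with a cap. Fix $\sigma$ and the points without caps. The points with caps that may be added are those listed in (b). A point with a cap at $x$ only has total factor $(1-q)+q=1$. A point with two caps has factor $1$ for each colour. This proves (b). Integrating these points out gives $e^{(n+2)\beta}$ per edge, a constant.

At a point without caps, the label is determined by $\sigma$ and the types. Equal types impose the bar rule, with total factor $q^2+(1-q)^2=1-u$. Different types impose the cross rule, with total factor $2q(1-q)=u$. We recover (3), which proves finiteness and (a).

For (c), the configuration in a half consists of its paths, the points on its internal edges, and the types at its ends of the points on cut edges. Once $\mathcal F$ is fixed, each factor and each requirement involves only one half. The reflection exchanges the two collections of factors and requirements, and it fixes each cut edge. ∎

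Pictorially, a cap at $x$ alone is a finger of the line of $y$ reaching across the midpoint of the edge. Two caps form a small bubble. The fingers let $x$ sample the colours of its neighbours, and the bubbles are the noise that keeps (c) true. This suggests the observable
$$\Psi_x=(\text{sum of the colours of all caps at }x)-2d\,X_x,\qquad X_x=\int_0^\beta\sigma_x(t)\,dt.$$
It is square integrable by (b). It depends only on $\mathcal F$ and the half containing $x$. So by (c), the vectors $(\Psi_x)_{x\in\Lambda_+}$ and $(\Psi_{\vartheta x})_{x\in\Lambda_+}$ are i.i.d. given $\mathcal F$.

For $v\in\mathbb C^\Lambda$ put
$$Q(v)=\mathbb E\Big|\sum_xv_x\Psi_x\Big|^2.$$

**Lemma 2.** *If $|v_x|=1$ for all $x$, then $Q(v)\le Q(\mathbf 1)$, where $\mathbf 1$ is the all-ones vector.*

*Proof.* Call an edge $xy$ *broken* if $v_x\ne v_y$. Among the maximisers of $Q$ on the compact set $\{v:|v_x|=1\text{ for all }x\}$, take one with the fewest broken edges. Suppose it has a broken edge, and let $\vartheta$ cut that edge. Let $v^\pm$ be the $\vartheta$-invariant function that agrees with $v$ on $\Lambda_\pm$.

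Put $A=\sum_{x\in\Lambda_+}v_x\Psi_x$ and $B=\sum_{x\in\Lambda_+}v_{\vartheta x}\Psi_x$. Define $A',B'$ in the same way with $\Psi_{\vartheta x}$ in place of $\Psi_x$. Then
$$Q(v)=\mathbb E|A+B'|^2,\qquad Q(v^+)=\mathbb E|A+A'|^2,\qquad Q(v^-)=\mathbb E|B+B'|^2.$$
The pairs $(A,B)$ and $(A',B')$ are i.i.d. given $\mathcal F$. Expanding the squares gives
$$Q(v^+)+Q(v^-)-2Q(v)=2\,\mathbb E\big|\mathbb E[A-B\mid\mathcal F]\big|^2\ge0.$$
So $v^+$ and $v^-$ are both maximisers. Their average number of broken edges is the number of broken edges of $v$ that are not cut. One of them therefore has fewer broken edges than $v$, a contradiction. Hence $v$ is constant, and the maximum is $Q(\mathbf 1)$. ∎

**Proposition 3.** *For $k\ne0$ we have $\chi_k\le n/\varepsilon(k)$.*

*Proof.* By Lemma 1(b), and because the $n$ colours sum to zero,
$$\mathbb E[\Psi_x\mid\sigma]=\sum_{y\sim x}(X_y-X_x).$$
For a Poisson process of intensity $\nu$, the sums of two functions $f,h$ over its points have covariance $\int f\bar h\,d\nu$. Colours have modulus one, and neighbours share only the points with two caps. Therefore
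$$\operatorname{Cov}(\Psi_x,\Psi_y\mid\sigma)=\begin{cases}2d(n+1)\beta&\text{if }x=y,\\ n\beta&\text{if }x\sim y,\\ 0&\text{otherwise.}\end{cases}$$

Take $v_x=e^{ik\cdot x}$. The conditional mean of $\sum_xv_x\Psi_x$ is $-\varepsilon(k)\sum_xv_xX_x$. By Lemma 1(a) and (4), $\mathbb E|\sum_xv_xX_x|^2=\beta N\chi_k$. Adding the conditional variance, we get for every $k$
$$\frac{Q(v)}{\beta N}=\varepsilon(k)^2\chi_k+2d(n+1)+n\big(2d-\varepsilon(k)\big).$$
By Lemma 2 this is at most its value at $k=0$. That is, $\varepsilon(k)^2\chi_k-n\varepsilon(k)\le0$. ∎

## 5. Reflection in time

We return to the model of Section 3 and turn the bound on $\chi_k$ into a bound on $g_k(0)$.

Fix an edge $xy$ and cut the lines of $x$ and $y$ at time $0$. There are three ways to pair the four loose ends: vertically, as a cross, or as a bar. Following the loops away from the cut joins the ends in one of these ways, which we call $\Pi$. If we close the cut with a pairing $\Pi'$, the four ends lie on two loops when $\Pi'=\Pi$, and on one loop otherwise.

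Let $p_\times$ and $p_=$ be the probabilities that $\Pi$ is the cross and the bar. By symmetry they do not depend on the edge. Taking $\Pi'$ vertical shows that $p_\times+p_==p$. Put $\lambda=up_\times$ and $\mu=(1-u)p_=$. Since $u\le\frac12$,
$$\lambda+\mu\le(1-u)p.\tag{5}$$

**Lemma 4.** *As $\delta\downarrow0$ with all other parameters fixed,*
$$g_k(\delta)=g_k(0)-c_k\delta+O(\delta^2),\qquad c_k=n\big(\lambda\,\varepsilon(k)+\mu\,\varepsilon(k+\boldsymbol\pi)\big).$$

*Proof.* By (4),
$$2\big(g_k(0)-g_k(\delta)\big)=\mathbb E|S_k(\delta)-S_k(0)|^2.$$
Each link changes the number of loops by at most one. So $\mathbb P$ is bounded by a constant times the Poisson law with all rates multiplied by $n$. The probability of at least $j$ links during $(0,\delta]$ is thus $O(\delta^j)$. Since $S_k$ is bounded, it suffices to consider configurations with exactly one such link.

Suppose this link is on $xy$, and let $(a,b)=(\sigma_x(0),\sigma_x(\delta))$. These are the colours of its two strands, and
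$$S_k(\delta)-S_k(0)=N^{-1/2}(b-a)\big(e^{ik\cdot x}\mp e^{ik\cdot y}\big),$$
with $-$ for a cross and $+$ for a bar. Given $\omega$, the mean of $|b-a|^2$ is $2$ if the strands lie on different loops, and $0$ otherwise.

Insert a cross on $xy$ during $(0,\delta]$ into a configuration with no link in that interval. Its strands lie on different loops exactly when $\Pi$ is the cross. In that case the insertion adds one loop, so it multiplies the weight of $\omega$ by $nu$. Hence the probability that the only link during $(0,\delta]$ is a cross on $xy$ with strands on different loops is
$$nu\delta\;\mathbb P\big(\text{no link during }(0,\delta],\ \Pi\text{ is the cross}\big)=n\lambda\delta+O(\delta^2).$$
For a bar, the same argument gives $n\mu\delta+O(\delta^2)$.

Finally, the sum over edges of $N^{-1}|e^{ik\cdot x}\mp e^{ik\cdot y}|^2$ is $\varepsilon(k)$ for the sign $-$, and $\varepsilon(k+\boldsymbol\pi)$ for the sign $+$. ∎

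**Lemma 5.** *For every $k$,*
$$0\le g_k(0)\le\frac{\chi_k}\beta+\sqrt{\frac{\chi_kc_k}2}.$$

*Proof.* Drop the index $k$. Condition on the colours of all vertices at times $0$ and $\beta/2$. The weight (3) and the local rules factor over the two half-circles, and they are invariant under $t\mapsto-t$. So the two half-circles are conditionally independent, with mirror-image laws.

Let $M_t$ be the conditional mean of $S(t)$. By (4),
$$g(s+t)=\mathbb E\big[S(s)\overline{S(-t)}\big]=\mathbb E\big[M_s\overline{M_t}\big],\qquad 0\le s,t\le\beta/2.$$
Thus $g\ge0$, and by Cauchy–Schwarz $g(s+t)^2\le g(2s)g(2t)$.

We may assume $G=g(0)>0$. Fix $t\in(0,\beta/2]$ and put $\delta=t/j$, with $j$ so large that $g(\delta)>0$. By the last inequality and induction, the ratios $g((i+1)\delta)/g(i\delta)$ for $0\le i<j$ are positive and nondecreasing. By Lemma 4,
$$g(t)\ge G\,\big(g(\delta)/G\big)^j\ \xrightarrow[j\to\infty]{}\ Ge^{-ct/G}.$$
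Now use $g(t)=g(\beta-t)$ and the bound $\int_0^1e^{-zs}ds\ge1/(1+z)$ for $z\ge0$, which follows from $e^z\ge1+z$. We get
$$\chi\ \ge\ 2G\int_0^{\beta/2}e^{-ct/G}\,dt\ \ge\ \frac{\beta G}{1+\beta c/(2G)}.$$
This rearranges to $G(G-\chi/\beta)\le\chi c/2$, which implies the claim. ∎

## 6. Proof of the theorem

Proposition 3 and Lemmas 4 and 5 give the infrared bound
$$0\le g_k(0)\le\frac n{\sqrt2}\sqrt{\lambda+\mu R(k)^2}+\frac n{\beta\,\varepsilon(k)},\qquad k\ne0.\tag{6}$$
We have $g_0(0)=Nm$, $\kappa(0,0)=1$ and $\kappa(\pm e_i,0)=p$. Fourier inversion therefore gives
$$1-m=\frac1N\sum_{k\ne0}g_k(0),\qquad p-m=\frac1N\sum_{k\ne0}\gamma(k)\,g_k(0).\tag{7}$$
By (5), $\frac n{\sqrt2}\sqrt{\lambda+\mu}\le K\sqrt p$.

*First bound.* Let $\sum'$ denote the sum over $k\notin\{0,\boldsymbol\pi\}$. The shift $k\mapsto k+\boldsymbol\pi$ permutes these $k$ and turns $R$ into $1/R$. So $\sum'1/R=\sum'R$, and Cauchy–Schwarz gives
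$$\sum\nolimits'\sqrt{\lambda+\mu R^2}=\sum\nolimits'\sqrt R\,\sqrt{\lambda/R+\mu R}\ \le\ \sqrt{\lambda+\mu}\,\sum\nolimits'R.$$
The remaining term, at $k=\boldsymbol\pi$, is $\sqrt\lambda\le\sqrt{\lambda+\mu}$. By (6) and (7),
$$1-m\le KJ_{d,L}\sqrt p+\frac n\beta W_{d,L}.$$

*Second bound.* In the second sum of (7), discard the terms with $\gamma(k)\le0$. The remaining terms have $R\ge1$, so $\sqrt{\lambda+\mu R^2}\le\sqrt{\lambda+\mu}\,R$. By (6),
$$p-m\le KI_{d,L}\sqrt p+\frac n\beta W_{d,L}.$$
This proves (1).

*The limit.* Let $d\ge3$. On $[-\pi,\pi]^d$ we have $\varepsilon(k)\ge4|k|^2/\pi^2$. Hence, uniformly in $L$, the terms with $0<|k|\le\eta$ contribute $O(\eta^{d-1})$ to $I_{d,L}$ and $J_{d,L}$, and $O(\eta^{d-2})$ to $W_{d,L}$. Away from $0$, these are Riemann sums of continuous functions. So $I_{d,L}\to I_d$, $J_{d,L}\to J_d$, and $W_{d,L}$ stays bounded. Since $p\le1$, (2) follows from (1). ∎

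**Remark 1 (loop length).** The expected vertical length of the loop through $(0,0)$ is $\chi_0$, which is at most $\beta N$. Lemma 5 at $k=0$, with $c_0\le4dn$, gives
$$\frac{\chi_0}{\beta N}\ge m-\sqrt{\frac{2dn\beta}N}.$$
So (2) also holds with $m$ replaced by the expected fraction of space-time covered by that loop. This contains Theorem 6.1 of [U], because $R(k)/\sqrt2\le\sqrt{2d/\varepsilon(k)}$.

**Remark 2 (two dimensions).** The sums $I_{d,L}$ and $J_{d,L}$ also converge for $d=2$. Letting $\beta\to\infty$ before $L\to\infty$ in (1) gives the two-dimensional ground-state version stated in [U].
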